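\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\lip}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Szegő--Weinberger problem for the nonlocal Neumann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobkov and Parini showed that no bounded Lipschitz set of given volume maximises the first positive eigenvalue of $(-\Delta)^s$ with the nonlocal Neumann condition. For every $s \in (0,1)$ we identify the supremum with an attained maximum over densities, and we show that the optimal densities are exactly the limits of maximising sequences. We determine the limit of the supremum as $s \to 1$. It is strictly larger than the Szegő--Weinberger constant, by a factor which tends to $2$ in high dimensions. We also prove that the best constant in the comparison of the first positive Neumann and Dirichlet eigenvalues converges to its classical value in dimensions $2$ and $3$, and in no higher dimension.
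\end{abstract}

\maketitle

\section{Introduction}

Let $d \ge 2$ and $s \in (0,1)$, and let $\nu_s(z) = c_{d,s} |z|^{-d-2s}$ be the kernel of $(-\Delta)^s$ in $\R^d$. For a nonempty bounded Lipschitz open set $D$, not necessarily connected, write $\lambda_s(D)$ for the first Dirichlet eigenvalue of $(-\Delta)^s$ in $D$. Write $\mu_s(D)$ for the first positive eigenvalue under the nonlocal Neumann condition of Dipierro, Ros-Oton and Valdinoci~\cite{drv}. Thus, $\mu_s(D)$ is the infimum of
\[
 \frac12 \iint_{\R^{2d} \setminus (D^c \times D^c)} |u(x)-u(y)|^2 \nu_s(x-y) \, dx \, dy
\]
over measurable functions $u$ on $\R^d$ with $\int_D u = 0$ and $\int_D u^2 = 1$. We study the constants
\[
 \Theta_s = \sup_D |D|^{2s/d} \mu_s(D) , \qquad \alpha_s = \sup_D \frac{\mu_s(D)}{\lambda_s(D)} .
\]

For the Laplace operator, both suprema are attained by balls. This follows from the inequality of Szegő~\cite{szego} and Weinberger~\cite{weinberger} and the Faber--Krahn inequality. The classical constants are therefore
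\[
 \Theta_{\mathrm{cl}} = p^2 \omega_d^{2/d} , \qquad \alpha_{\mathrm{cl}} = p^2 / j^2 < 1 ,
\]
where $\omega_d$, $p^2$ and $j^2$ are the volume, the first positive Neumann eigenvalue and the first Dirichlet eigenvalue of the unit ball.

In a fixed domain, the nonlocal Neumann eigenvalues converge to the classical ones as $s \to 1$ (see Theorem~3.1 in~\cite{bp:1}). Nevertheless, Bobkov and Parini (Theorem~1.1 in~\cite{bp:2}) recently proved that $\Theta_s$, although finite, is not attained for any $s \in (0,1)$. In Section~6 of~\cite{bp:2} they leave open problems concerning this supremum and the value of $\alpha_s$.

We resolve the problem of existence by enlarging the class of sets. By a \emph{density} we mean a measurable function $\theta : \R^d \to [0,1]$ with mass $m(\theta) = \int \theta \in (0,\infty)$. Let
\begin{gather*}
 w_\theta(x,y) = \theta(x) + \theta(y) - \theta(x)\theta(y) , \\
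 \form_{s,\theta}(u) = \frac12 \iint w_\theta(x,y) |u(x)-u(y)|^2 \nu_s(x-y) \, dx \, dy , \qquad
 \Var_\theta(u) = \inf_{c \in \R} \int \theta \, |u-c|^2 .
\end{gather*}
Let $\bar\mu_s(\theta)$ be the largest $\mu$ such that $\form_{s,\theta} \ge \mu \Var_\theta$ on the class $\lip$ of bounded Lipschitz functions on $\R^d$. A \emph{maximising sequence} is a sequence of bounded Lipschitz open sets $D_n$ with $|D_n| = 1$ and $\mu_s(D_n) \to \Theta_s$.

\begin{theorem}[optimal densities]
\label{thm:relax}
For every $s \in (0,1)$,
\begin{equation}
\label{eq:relax}
 \Theta_s = \max \{ m(\theta)^{2s/d} \bar\mu_s(\theta) : \theta \text{ is a density} \} .
\end{equation}
After suitable translations, every maximising sequence has a subsequence along which $\ind_{D_n}$ converges weakly in $L^1(\R^d)$. The limits obtained in this way are exactly the maximisers in~\eqref{eq:relax} with unit mass. No maximiser has bounded support.
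\end{theorem}

Densities were used for the classical Neumann problem by Bucur and Henrot~\cite{bh}, and by Bucur, Martinet and Oudet~\cite{bmo}, who proved the existence of optimal ones. There the energy is linear in $\theta$, and the ball remains optimal for the first positive eigenvalue. Here the quadratic term in $w_\theta$ survives in the limit as $s \to 1$, and it changes the answer. For a function $g$ on $[0,\infty)$ and numbers $\gamma, e \ge 0$, define
\[
 e_g(r) = g'(r)^2 + (d-1) \frac{g(r)^2}{r^2} , \qquad
 H(\gamma,e) = \max_{0 \le t \le 1} \bigl( t(1-\gamma^2) + t(2-t) e \bigr) .
\]

\begin{theorem}[the local limit]
\label{thm:limit}
We have $\lim_{s \to 1} \Theta_s = M^{2/d}$, where
\begin{equation}
\label{eq:M}
 M = \min_g \int_{\R^d} H\bigl(g(|x|), e_g(|x|)\bigr) dx ,
\end{equation}
and the minimum is taken over bounded nondecreasing Lipschitz functions $g$ with $g(0) = 0$. Moreover,
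\begin{equation}
\label{eq:ratio}
 1 < \frac{M^{2/d}}{\Theta_{\mathrm{cl}}} \le 2 , \qquad \frac{M^{2/d}}{\Theta_{\mathrm{cl}}} \ge \frac{2d}{d+2} \Bigl( \frac{4}{d+2} \Bigr)^{2/d} .
\end{equation}
There is a continuous, radially nonincreasing, compactly supported density $\theta_*$, equal to $1$ near the origin, with the following property. If $s_n \to 1$, $|D_n| = M$ and $\mu_{s_n}(D_n) \to 1$, then suitable translates of $\ind_{D_n}$ converge to $\theta_*$ weakly in $L^1(\R^d)$.
\end{theorem}

Thus, the Szegő--Weinberger inequality does not hold even asymptotically as $s \to 1$, and nearly optimal sets do not approach a ball. For the second constant the answer depends on the dimension.

\begin{theorem}[comparison with the Dirichlet eigenvalue]
\label{thm:alpha}
If $d = 2$ or $d = 3$, then $\lim_{s \to 1} \alpha_s = \alpha_{\mathrm{cl}}$. If $d \ge 4$, then
\[
 \alpha_{\mathrm{cl}} < \liminf_{s \to 1} \alpha_s \le \limsup_{s \to 1} \alpha_s \le 2 \alpha_{\mathrm{cl}} < 1 .
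\]
\end{theorem}

In particular, the analogue $\mu_s(D) < \lambda_s(D)$ of Pólya's inequality~\cite{polya} holds for all $D$ once $s$ exceeds a threshold which depends only on $d$. As far as we know, all three theorems are new. The last assertion of Theorem~\ref{thm:relax} extends the non-attainment result of~\cite{bp:2}, and its proof uses their idea of adding a small mass far away.

\begin{remark}
We do not solve the problems of~\cite{bp:2} completely. For fixed $s$, we obtain the variational formula~\eqref{eq:relax}, but no closed expression for $\Theta_s$, and we do not know whether the maximisers are radial. The constant $\alpha_s$ is determined only in the limit as $s \to 1$, and only for $d \le 3$.
\end{remark}

\begin{remark}
The sets which approximate a density are unions of many small components. For fixed $s$ they behave as a single medium, with the weight $w_\theta$ obtained by a weak limit. This is a known feature of nonlocal homogenisation, see~\cite{be}; for its interaction with the limit $s \to 1$, see~\cite{bbd}. Since $w_\theta(x,x) = \theta(x)(2-\theta(x))$, a dilute medium has almost twice as much conductivity per unit mass as a solid one. This explains the factor $2$ in~\eqref{eq:ratio}.
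\end{remark}

\section{Preliminaries}

We write $B_r$ for the ball of radius $r$ centred at the origin, and $\hat f(\xi) = \int e^{-i \xi \cdot x} f(x) dx$. The kernel is normalised by $\int (1 - \cos(\xi \cdot z)) \nu_s(z) dz = |\xi|^{2s}$, so that
\begin{equation}
\label{eq:c}
 \lim_{s \to 1} \frac{c_{d,s}}{1-s} = \frac{4}{\omega_d} ;
\end{equation}
see Section~4 in~\cite{dpv}. We extend the definition of $\bar\mu_s(\theta)$ to $s = 1$ by setting
\[
 \form_{1,\theta}(u) = \int \theta (2-\theta) |\nabla u|^2 .
\]
For every $s \in (0,1]$, the product $m(\theta)^{2s/d} \bar\mu_s(\theta)$ is invariant under translations and dilations. Clearly, $\mu_s(D) \le \bar\mu_s(\ind_D)$. The symbol $\rightharpoonup$ stands for weak convergence in $L^1(\R^d)$.

\subsection{Compactness}

The weight $w_\theta$ is nondecreasing in $\theta$, and
\begin{equation}
\label{eq:w}
 \max(\theta(x),\theta(y)) \le w_\theta(x,y) \le \theta(x) + \theta(y) , \qquad w_{t\theta} \ge t w_\theta \quad \text{for } t \in [0,1] .
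\end{equation}
Let $s < 1$, and suppose that $\int_B \theta \ge \gamma > 0$ for a ball $B$. We multiply the inequality $u(y)^2 \le 2 u(x)^2 + 2|u(x)-u(y)|^2$ by $\theta(x) (1+|y|)^{-d-2s}$, and integrate over $x \in B$ and $y \in \R^d$. This gives
\begin{equation}
\label{eq:weighted}
 \int \frac{u(y)^2}{(1+|y|)^{d+2s}} \, dy \le C \Bigl( \form_{s,\theta}(u) + \int \theta u^2 \Bigr) ,
\end{equation}
with $C$ depending only on $d$, $s$, $B$ and $\gamma$.

A density is \emph{centred} if each coordinate hyperplane bisects its mass. Every density has a centred translate. The next lemma uses plane waves as trial functions, as in the work of Kröger~\cite{kroger}.

\begin{lemma}
\label{lem:compact}
There is $C_d$ such that $\bar\mu_s(\theta) \le C_d$ whenever $s < 1$ and $m(\theta) = 1$. Suppose that $\theta_n$ are centred densities of unit mass, $s_n < 1$, and both $s_n$ and $\bar\mu_{s_n}(\theta_n)$ are bounded away from zero. Then a subsequence of $\theta_n$ converges weakly in $L^1(\R^d)$ to a centred density of unit mass.
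\end{lemma}

\begin{proof}
The trial functions $\cos(\xi \cdot x)$ and $\sin(\xi \cdot x)$, together with~\eqref{eq:w}, give
\[
 \bar\mu_s(\theta) (1 - |\hat\theta(\xi)|^2) \le 2 |\xi|^{2s} .
\]
Hence, $|\hat\theta(\xi)|^2 \ge \frac12$ when $|\xi|^{2s} \le \frac14 \bar\mu_s(\theta)$. Since $\int |\hat\theta|^2 \le (2\pi)^d$, the first claim follows.

Let $X_n$ and $X_n'$ be independent random vectors with density $\theta_n$. The characteristic functions $|\hat\theta_n|^2$ of $X_n - X_n'$ are equicontinuous at $0$, so these differences form a tight sequence. Each coordinate of $X_n$ has median $0$, so $X_n$ is tight by the symmetrisation inequality. As $0 \le \theta_n \le 1$, the Dunford--Pettis theorem applies.
\end{proof}

\subsection{Upper semi-continuity}

\begin{lemma}
\label{lem:upper}
Let $\theta_n \rightharpoonup \theta$ be densities, and let $s_n \in (0,1)$. If either $s_n = s$ for all $n$, or $s_n \to s = 1$, then $\limsup \bar\mu_{s_n}(\theta_n) \le \bar\mu_s(\theta)$.
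\end{lemma}

\begin{proof}
For $u \in \lip$ we have $\Var_{\theta_n}(u) \to \Var_\theta(u)$. Write $k_n(x,y) = |u(x)-u(y)|^2 \nu_{s_n}(x-y)$. Then $\form_{s_n,\theta_n}(u) = I_n - J_n$, where
\[
 I_n = \iint \theta_n(x) k_n(x,y) \, dx \, dy , \qquad J_n = \frac12 \iint \theta_n(x) \theta_n(y) k_n(x,y) \, dx \, dy .
\]
If $s_n = s$, then $k_n = k$ is dominated by an integrable function of $x-y$. The functions $\int \theta_n(y) k(\cdot,y) dy$ converge pointwise and boundedly, and $\theta_n$ are uniformly bounded and tight. Thus $\form_{s,\theta_n}(u) \to \form_{s,\theta}(u)$, which proves the claim in this case.

Suppose that $s_n \to 1$. By mollification, it is enough to consider bounded $u$ with bounded derivatives of the first and second order. By~\eqref{eq:c} and Taylor's formula, $\int k_n(x,y) dy \to 2 |\nabla u(x)|^2$ uniformly, so $I_n \to 2 \int \theta |\nabla u|^2$.

For a unit vector $\omega$, let $f_{n,\omega} = \theta_n \partial_\omega u$. We have
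\[
 |u(x+t\omega) - u(x)|^2 = t^2 \, \partial_\omega u(x) \, \partial_\omega u(x+t\omega) + O(|t|^3) .
\]
In $J_n$ we substitute $y = x + t\omega$, $t \in \R$, and insert the factor $e^{-|t|} \le 1$. Since $c_{d,s_n} \to 0$, we obtain
\[
 J_n \ge \frac{c_{d,s_n}}{4(1-s_n)} \int_{S^{d-1}} \int_{\R} \int_{\R^d} f_{n,\omega}(x) f_{n,\omega}(x+t\omega) K_n(t) \, dx \, dt \, d\omega - o(1) ,
\]
where $K_n(t) = (1-s_n) |t|^{1-2s_n} e^{-|t|}$. The two inner integrals equal
\[
 \frac{1}{(2\pi)^d} \int \hat K_n(\xi \cdot \omega) |\hat f_{n,\omega}(\xi)|^2 d\xi , \qquad \hat K_n(\tau) = \Gamma(3-2s_n) \operatorname{Re} (1+i\tau)^{2s_n-2} .
\]
Here $\hat K_n \ge 0$ when $s_n \ge \frac12$, $\hat K_n \to 1$ pointwise, and $\hat f_{n,\omega}$ converges pointwise to the Fourier transform of $\theta \, \partial_\omega u$. By Fatou's lemma and~\eqref{eq:c},
\[
 \liminf J_n \ge \frac{1}{\omega_d} \int_{S^{d-1}} \int \theta^2 (\partial_\omega u)^2 \, dx \, d\omega = \int \theta^2 |\nabla u|^2 .
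\]
Therefore, $\limsup \form_{s_n,\theta_n}(u) \le \form_{1,\theta}(u)$.
\end{proof}

\subsection{Regular densities}

We call a density \emph{regular} if it vanishes outside some ball $B = B_r$ and is bounded below by some $\delta > 0$ on $B$. For such $\theta$ there are Lipschitz open sets $D_n \subseteq B$ with $\ind_{D_n} \rightharpoonup \theta$. Indeed, in each cube of a grid of mesh $1/n$ contained in $B$, take the concentric cube whose volume fraction is $1 - 1/n$ times the average of $\theta$. If $\theta = 1$ on a ball $B' \subseteq B$, we can arrange that $B' \subseteq D_n$, by replacing the cubes which meet the closure of $B'$ with $B'$ itself.

\begin{lemma}
\label{lem:dust}
Let $s < 1$, let $\theta$ be regular, and let $D_n \subseteq B$ be Lipschitz open sets with $\ind_{D_n} \rightharpoonup \theta$. Then $\liminf \mu_s(D_n) \ge \bar\mu_s(\theta)$.
\end{lemma}

\begin{proof}
Write $\chi_n = \ind_{D_n}$. Passing to a subsequence, we assume that $\mu_s(D_n)$ has a finite limit $\mu$. Choose $u_n$ with $\int \chi_n u_n = 0$, $\int \chi_n u_n^2 = 1$ and $\form_{s,\chi_n}(u_n) \to \mu$. By~\eqref{eq:weighted}, we may assume that $u_n$ converges weakly in $L^2_{\mathrm{loc}}(\R^d)$ to some $u$.

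For small $\ell > 0$, partition $B$ into finitely many cells $Z$ of diameter at most $\ell$ and volume at least $c \ell^d$. For large $n$ we have $|D_n \cap Z| \ge \frac12 \delta |Z|$ for all cells. If $c_Z$ is the average of $u_n$ over $D_n \cap Z$, then
\[
 \sum_Z \int_Z |u_n - c_Z|^2 \le \sum_Z \frac{1}{|D_n \cap Z|} \int_{D_n \cap Z} \int_Z |u_n(x) - u_n(y)|^2 \, dy \, dx \le C \ell^{2s} .
\]
Hence, $u_n$ is relatively compact in $L^2(B)$, and so it converges there strongly. In particular, $\Var_\theta(u) = 1$.

We claim that $\form_{s,\theta}(u) \le \mu$. By monotone convergence, we may replace $\nu_s$ by a smaller radial kernel $\nu$ which is bounded and compactly supported. The integrals over $B \times B$ then converge, because $w_{\chi_n} \to w_\theta$ weakly-$*$ in $L^\infty$. For $x \in B$ and $y \notin B$ the weight is $\chi_n(x)$, and we may replace $u_n(x)$ by $u(x)$. Furthermore,
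\[
 |u(x) - u_n(y)|^2 \ge |u(x)-u(y)|^2 - 2 (u(x)-u(y)) (u_n(y) - u(y)) .
\]
The last term does not contribute to the limit, since $\int \chi_n(x) (u(x)-u(y)) \nu(x-y) dx$ converges strongly in $L^2(dy)$ by dominated convergence. The claim follows.

It remains to approximate $u$ by functions in $\lip$, both in $L^2(B)$ and in energy. By truncation, we may assume that $u$ is bounded. Let $G$ be the set of pairs $(x,y)$ with $x \in B$ or $y \in B$. Then $\delta \ind_G \le w_\theta \le \ind_G$, so $(u(x)-u(y)) \nu_s(x-y)^{1/2} \ind_G$ belongs to $L^2(\R^{2d})$. By continuity of dilations in $L^2(\R^{2d})$, $u(\tau \, \cdot)$ approximates $u$ as $\tau \uparrow 1$. For fixed $\tau < 1$ and small $h$ we have $G - (h,h) \subseteq G/\tau$. Thus, by continuity of translations, $u(\tau \, \cdot)$ is approximated by its mollifications, which belong to $\lip$.
\end{proof}

We will use the following result of Bourgain, Brezis and Mironescu~\cite{bbm} and Ponce~\cite{ponce}. Let $B$ be a ball and $s_n \to 1$. Suppose that $u_n$ is bounded in $L^2(B)$, and that
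\[
 E_n = \frac12 \iint_{B \times B} |u_n(x)-u_n(y)|^2 \nu_{s_n}(x-y) \, dx \, dy
\]
is bounded. Then $u_n$ is relatively compact in $L^2(B)$. If $u_n \to u$ in $L^2(B)$, then $u \in H^1(B)$ and $\int_B |\nabla u|^2 \le \liminf E_n$.

\begin{lemma}
\label{lem:lower}
If $\theta$ is regular and continuous almost everywhere, then
\[
 \liminf_{s \to 1} \bar\mu_s(\theta) \ge \bar\mu_1(\theta) .
\]
\end{lemma}

\begin{proof}
Let $s_n \to 1$, $\int \theta u_n = 0$, $\int \theta u_n^2 = 1$ and $\form_{s_n,\theta}(u_n) \to \mu < \infty$. Since $w_\theta \ge \delta$ on $B \times B$, a subsequence of $u_n$ converges in $L^2(B)$ to some $u \in H^1(B)$ with $\Var_\theta(u) = 1$. By Vitali's theorem, almost all of $B$ is covered by disjoint balls on which the oscillation of $\theta$ is at most $\eps$. We apply the lower bound quoted above in each of them, and let $\eps \to 0$. This gives $\form_{1,\theta}(u) \le \mu$. Finally, restrictions of functions in $\lip$ are dense in $H^1(B)$.
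\end{proof}

\section{Optimal densities}

Throughout this section $s \in (0,1)$ is fixed. We first show that regular densities suffice in~\eqref{eq:relax}.

\begin{lemma}
\label{lem:regular}
For every density $\theta$ there are regular densities $\theta_n$ such that $\theta_n \to \theta$ in $L^1(\R^d)$ and $\liminf \bar\mu_s(\theta_n) \ge \bar\mu_s(\theta)$.
\end{lemma}

\begin{proof}
Assume that $m(\theta) = 1$. For large $R$, let $\ph(x) = (e^{-|x|/R} - e^{-R})_+$ and $\theta_R = \ph^2 \theta$. Take $u \in \lip$ with $\int \theta_R u = 0$, and write
\[
 S = \form_{s,\theta_R}(u) + \int \theta_R u^2 .
\]
Inequality~\eqref{eq:weighted} holds for $\theta_R$ with a constant independent of $R$. Below, $o(1)$ refers to $R \to \infty$ and is uniform in $u$.

For $|x| < |y|$ we have $\ph(y)^2 w_\theta(x,y) \le w_{\theta_R}(x,y)$ by~\eqref{eq:w}, and
\[
 \ph(x) u(x) - \ph(y) u(y) = \ph(y) (u(x)-u(y)) + (\ph(x)-\ph(y)) u(x) .
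\]
Hence, $\form_{s,\theta}(\ph u)^{1/2} \le \form_{s,\theta_R}(u)^{1/2} + I^{1/2}$, where
\[
 I = \iint_{|x|<|y|} (\theta(x)+\theta(y)) (\ph(x)-\ph(y))^2 u(x)^2 \nu_s(x-y) \, dx \, dy .
\]

We claim that $I = o(1) S$. Only $|x| < R^2$ contributes to $I$. Let $\rho(z) = \min(1, |z|^2/R^2)$, so that $\int \rho \nu_s = C R^{-2s}$. Then
\[
 (\ph(x)-\ph(y))^2 \le C (\ph(x)^2 + e^{-2R}) \rho(x-y) ,
\]
and if $|x-y| \le R$, the same bound holds with $\ph(y)^2$ in place of $\ph(x)^2$. By~\eqref{eq:weighted}, the terms with $e^{-2R}$ contribute at most $C e^{-2R} R^{2d+4s} S$. The rest of the part of $I$ with $\theta(x)$ is at most $C R^{-2s} S$.

For the part with $\theta(y)$, fix $\eps \in (0,1)$. Where $|x-y| \le \eps R$, we use the bound with $\ph(y)^2$ and the inequality $u(x)^2 \le 2u(y)^2 + 2|u(x)-u(y)|^2$. The resulting contribution is at most $C(R^{-2s} + \eps^2) S$. Where $|x-y| > \eps R$, we have $|y| > \eps R/2$, and the contribution is at most
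\[
 C (\eps R)^{-d-2s} \int \ph^2 u^2 \int_{|y| > \eps R/2} \theta \le C \eps^{-d-2s} S \int_{|y| > \eps R/2} \theta ,
\]
again by~\eqref{eq:weighted}. Letting $R \to \infty$ and then $\eps \to 0$ proves the claim.

Next, $\int \theta \ph u = \int \theta (1-\ph) \ph u$, so by the Cauchy--Schwarz inequality
\[
 \Var_\theta(\ph u) = (1-o(1)) \int \theta_R u^2 .
\]
Using $\ph u$ as a trial function for $\theta$, we find that $\liminf_{R \to \infty} \bar\mu_s(\theta_R) \ge \bar\mu_s(\theta)$.

Finally, replace $\theta_R$ by the regular density $\max(\theta_R, \delta \ind_{B_{R^2}})$. This does not decrease the energy of $u$, and by~\eqref{eq:weighted} it increases the variance by at most $C_R \delta S$. It remains to choose $\delta$ small enough for each $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Let $\theta$ be a density of unit mass. Lemmas~\ref{lem:regular} and~\ref{lem:dust} and a diagonal argument give bounded Lipschitz open sets $D_n$ with $\ind_{D_n} \rightharpoonup \theta$ and $\liminf \mu_s(D_n) \ge \bar\mu_s(\theta)$. After dilations by factors tending to $1$, we have $|D_n| = 1$. Thus $\bar\mu_s(\theta) \le \Theta_s$, and in the case of equality $\theta$ is the limit of a maximising sequence.

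Conversely, by Lemma~\ref{lem:compact}, every centred maximising sequence has a subsequence which converges to a density $\theta$ of unit mass. By Lemma~\ref{lem:upper}, $\bar\mu_s(\theta) \ge \Theta_s$. This proves all assertions except the last one.

Suppose that $\theta$ has unit mass and bounded support, and that $\mu = \bar\mu_s(\theta) > 0$. Let $A$ be the unit ball centred at a distant point $z$. For $u \in \lip$ with $\int \theta u = 0$, and for $y \in A$, define
\[
 \kappa(y) = \int \theta(x) \nu_s(x-y) dx , \qquad \tilde u(y) = \frac{1}{\kappa(y)} \int \theta(x) u(x) \nu_s(x-y) dx .
\]
On the support of $\theta$ we have $\nu_s(x-y)/\kappa(y) = 1 + O(1/|z|)$, so $\tilde u^2 \le C |z|^{-2} \int \theta u^2$ on $A$. Replacing $u$ by $\tilde u$ on $A$ lowers the energy by $\int_A \kappa |u - \tilde u|^2$. The modified function is a limit, in energy, of functions in $\lip$ which equal $u$ outside $A$. Therefore,
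\[
 \form_{s,\theta}(u) \ge \mu \int \theta u^2 + \int_A \kappa |u - \tilde u|^2 .
\]
If $2 \delta \mu \le \inf_A \kappa$, it follows that
\[
 \mu \int (\theta + \delta \ind_A) u^2 \le (1 + C \delta |z|^{-2}) \, \form_{s,\theta}(u) .
\]
Hence, $\bar\mu_s(\theta + \delta \ind_A) \ge \mu / (1 + C \delta |z|^{-2})$, while the mass is $1 + \delta \omega_d$. Taking $|z|$ large and then $\delta$ small, we see that $\theta$ is not a maximiser.
\end{proof}

\section{The local limit}

\subsection{Weinberger's trial functions}

Let $g \ne 0$ be as in Theorem~\ref{thm:limit}, and let $\theta$ be a density. We follow the argument of~\cite{weinberger}. The continuous vector field
\[
 y \mapsto \int \theta(x) g(|x-y|) \frac{x-y}{|x-y|} \, dx
\]
points inwards on large spheres, so it vanishes somewhere. After a translation of $\theta$, the functions $g(|x|) x_i/|x|$ therefore have mean zero with respect to $\theta$. Using them as trial functions and summing over $i$, we get
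\begin{equation}
\label{eq:weinberger}
 \bar\mu_1(\theta) \int \theta g^2 \le \int \theta (2-\theta) e_g .
\end{equation}
In particular, if $\bar\mu_1(\theta) \ge 1$, then
\begin{equation}
\label{eq:calibration}
 m(\theta) \le \int \bigl( \theta (1-g^2) + \theta(2-\theta) e_g \bigr) \le \int H(g,e_g) .
\end{equation}
We now construct a pair $\theta_*, g_*$ for which~\eqref{eq:calibration} is sharp.

\subsection{The optimal profile}

Let $\phi(r) = r^{1-d/2} J_{d/2}(r)$. Recall that $p$ is the first positive zero of $\phi'$, that $0 < \phi' < \phi/r$ on $(0,p)$, and that $d - 1 < p^2 < d+2$. We abbreviate
\[
 a = \theta(2-\theta) , \qquad \sigma = 1 - \theta , \qquad q = a g' , \qquad e = e_g .
\]
The conditions for equality in~\eqref{eq:calibration} lead to the system
\begin{equation}
\label{eq:ode}
 g' = \frac{q}{a} , \qquad (r^{d-1} q)' = r^{d-1} \theta g h , \qquad \text{where } h = \frac{(d-1)(1+\sigma)}{r^2} - 1 .
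\end{equation}
Here $\theta$ is the maximiser in the definition of $H(g,e)$. In other words, $\theta = 1$ if $g \le 1$, and otherwise $\theta \in (0,1)$ is determined by
\begin{equation}
\label{eq:theta}
 2 \sigma e = g^2 - 1 , \qquad e = \frac{q^2}{a^2} + (d-1) \frac{g^2}{r^2} .
\end{equation}
For fixed $(r,g,q)$, the expression $2\sigma e$ has a negative derivative with respect to $\theta \in (0,1]$. Thus $\theta$ is a positive, locally Lipschitz function of $(r,g,q)$ on the open set
\[
 \mathcal U = \{ r > 0 , \ g > 0 : q \ne 0 \text{ or } 2(d-1) g^2 > r^2 (g^2-1) \} ,
\]
and it is smooth where $g > 1$.

For a solution of~\eqref{eq:ode}, let $T = H(g,e) - 2a (g')^2$. Since $(H(g,e))' = a e' - 2\theta g g'$, differentiation gives
\begin{equation}
\label{eq:T}
 T' = -\frac{2(d-1) a}{r} \Bigl( \frac{g^2}{r^2} - (g')^2 \Bigr) , \qquad (r^{d-1} q g)' = r^{d-1} (a e - \theta g^2) .
\end{equation}
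Consequently, the function $W = r^d T - (d-2) r^{d-1} q g$ satisfies
\begin{equation}
\label{eq:W}
 W' = r^{d-1} \theta \, (d - 2g^2) .
\end{equation}

\begin{lemma}
\label{lem:ode}
There are $0 < r_0 < R < \infty$ and a solution of~\eqref{eq:ode} on $(0,R)$ with the following properties. On $(0,r_0]$ we have $g = \phi/\phi(r_0)$. On $(0,R)$ we have $q > 0$, and $\theta$ and $e$ are nonincreasing. As $r \to R$, the functions $\theta$, $q$ and $T$ tend to $0$.
\end{lemma}

\begin{proof}
For $r_0 \in (0,p)$, the function $g = \phi/\phi(r_0)$ solves~\eqref{eq:ode} on $(0,r_0]$, with $\theta = 1$, $q > 0$ and $T > 0$. Extend it to the maximal interval $(0,R)$ on which $q > 0$ and $T > 0$.

\emph{Step 1: monotonicity.} Let $P = (d-1)(g' - g/r)^2/r \ge 0$. Since $a = 1 - \sigma^2$, equation~\eqref{eq:ode} gives
\[
 e' = -2P - \frac{2gg'}{1+\sigma} + \frac{4 \sigma \sigma' (g')^2}{a} .
\]
In particular, $e' < 0$ on $(0,r_0)$. On $(r_0,R)$ we have $g > 1$, and $\sigma' e + \sigma e' = g g'$ by~\eqref{eq:theta}. Solving these two equations for $\sigma'$ and $e'$, we obtain
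\begin{align}
\label{eq:sigma}
 \Bigl( e + \frac{4\sigma^2 (g')^2}{a} \Bigr) \sigma' & = g g' + 2\sigma P + \frac{2 \sigma g g'}{1+\sigma} , \\
\label{eq:e}
 \Bigl( e + \frac{4\sigma^2 (g')^2}{a} \Bigr) e' & = -2 e P - \frac{2 g g'}{a} \bigl( \theta e - 2\sigma (g')^2 \bigr) .
\end{align}
Hence, $\sigma' > 0$. On this interval $H(g,e) = \theta^2 e$, so
\[
 T = \theta \bigl( \theta e - 2(1+\sigma)(g')^2 \bigr) .
\]
By~\eqref{eq:e}, $e' < 0$ wherever $q > 0$ and $T \ge 0$.

At a point where $g' = g/r$ we have $e' = 2g'g''$, so $(rg'-g)' = r g'' < 0$. Since $rg' - g < 0$ at $r_0$, this function cannot have a first zero. Thus $g' < g/r$ for as long as $q > 0$ and $T \ge 0$. By~\eqref{eq:theta}, $g^2 - 1 < 2e \le 2d g^2/r^2$, and since $g$ is increasing, $R$ is finite.

The functions $g$, $\theta$ and $e$ are monotone and bounded. They have limits at $R$, and so do $q$ and $T$. If $\theta(R) > 0$, the limit point lies in $\mathcal U$ and the solution extends beyond $R$. Exactly one of the following cases therefore occurs:
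\begin{itemize}
\item[(i)] $\theta(R) > 0$, $q(R) = 0$ and $T(R) > 0$;
\item[(ii)] $\theta(R) > 0$, $q(R) > 0$ and $T(R) = 0$;
\item[(iii)] $\theta(R) = q(R) = T(R) = 0$.
\end{itemize}

\emph{Step 2: cases (i) and (ii) occur for open sets of $r_0$.} By continuous dependence on initial data, it suffices to show that $T'(R) < 0$ in case~(ii), and $q'(R) < 0$ in case~(i). The former follows from~\eqref{eq:T} and Step~1.

In case~(i), clearly $h(R) \le 0$. Since $g'(R) = 0$, formula~\eqref{eq:sigma} gives $\sigma'(R) = 2\sigma(R)/R$, and so $h'(R) = -2(d-1)/R^3 < 0$. If $h(R) = 0$, then $h > 0$ just to the left of $R$, and the positive function $r^{d-1} q$ increases to $0$, which is absurd. Hence, $h(R) < 0$ and $q'(R) < 0$.

\emph{Step 3: extreme values of $r_0$.} At the point $(r,g,q) = (p,1,0)$ of $\mathcal U$ we have $h < 0$ and $T > 0$. Thus case~(i) occurs when $r_0$ is close to $p$.

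Suppose that case~(i) occurs for arbitrarily small $r_0$. By~\eqref{eq:theta}, $\sigma \le r^2/2$. For $r \le \frac12$ we therefore have $\theta \ge \frac78$, and also $h \ge \frac34 r^{-2}$. It follows that $R > \frac12$, and that $(r^{d-1} q)' \ge \frac12 r^{d-3}$ on $(r_0,\frac12)$. Hence, $g' \ge q \ge c/r$ on $(2r_0,\frac12)$, with $c > 0$ depending only on $d$. In particular, $g(\frac14) \to \infty$ as $r_0 \to 0$. For small $r_0$, formula~\eqref{eq:W} now gives
\[
 R^d T(R) = W(R) \le 4^{-d} + \tfrac78 \bigl( d - 2 g(\tfrac14)^2 \bigr) \int_{1/4}^{1/2} r^{d-1} dr < 0 ,
\]
a contradiction.

Since $(0,p)$ is connected, case~(iii) occurs for some $r_0$.
\end{proof}

Let $g_*$ and $\theta_*$ be the functions $g$ and $\theta$ of Lemma~\ref{lem:ode}, extended by $g_* = g(R)$ and $\theta_* = 0$ for $r \ge R$. We regard them as radial functions on $\R^d$. Letting $r \to R$ in~\eqref{eq:theta}, we see that $2 e_{g_*} \le g_*^2 - 1$ for $r > R$. Thus $\theta_*$ is the maximiser in the definition of $H(g_*,e_{g_*})$ almost everywhere. It is the only maximiser, because $e_{g_*} > 0$. By the second identity in~\eqref{eq:T} and $q(R) = 0$,
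\begin{equation}
\label{eq:tight}
 \int H(g_*,e_{g_*}) = m(\theta_*) .
\end{equation}
We still have to rule out eigenvalues below $1$, in particular radial ones.

\begin{lemma}
\label{lem:gap}
For every $\rho \in (0,R)$ we have $\bar\mu_1(\theta_* \ind_{B_\rho}) \ge 1$.
\end{lemma}

\begin{proof}
The weights are radial and bounded below on $B_\rho$. After expanding in spherical harmonics, it suffices to consider degrees $1$ and $0$. For a smooth profile $f$ with $f(0) = 0$, integration by parts and~\eqref{eq:ode} give
\[
 \int_0^\rho (a e_f - \theta f^2) r^{d-1} dr = \int_0^\rho a g^2 \bigl( (f/g)' \bigr)^2 r^{d-1} dr + \rho^{d-1} \frac{q(\rho)}{g(\rho)} f(\rho)^2 \ge 0 .
\]
This settles degree $1$.

For degree $0$, let $U = d - 2g^2$. We claim that
\begin{equation}
\label{eq:super}
 0 \le W \le 4 r^{d-1} q g = -r^{d-1} a U' \qquad \text{on } (0,R) .
\end{equation}
Both $W$ and $4 r^{d-1} q g - W$ vanish at $0$ and at $R$. By~\eqref{eq:theta}, \eqref{eq:T} and~\eqref{eq:W}, their derivatives are $r^{d-1}\theta$ times
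\[
 d - 2g^2 \qquad \text{and} \qquad 4e - 2\min(g^2,1) - d ,
\]
respectively. Both expressions are nonincreasing, and~\eqref{eq:super} follows.

Let $u$ be the first non-constant radial eigenfunction, with eigenvalue $\mu$. By Sturm's theorem it changes sign once, and we take it positive near $0$. Since $u$ has mean zero,
\[
 -r^{d-1} a u' = \mu \int_0^r \theta u \, t^{d-1} dt > 0
\]
on $(0,\rho)$. Thus $u' < 0$ and $u(\rho) < 0$. Write $Q = \int_0^\rho \theta u U r^{d-1} dr$. By~\eqref{eq:super} and~\eqref{eq:W},
\[
 \mu Q = \int_0^\rho a u' U' r^{d-1} dr \ge -\int_0^\rho u' W \, dr = Q - u(\rho) W(\rho) \ge Q .
\]
As $u' U' > 0$, we have $Q > 0$, and so $\mu \ge 1$.
\end{proof}

\subsection{Limits of the optimal constants}

Let $g_0(r) = \phi(\min(r,p))$ be Weinberger's profile, and write $e_0 = e_{g_0}$ and $f_0 = e_0 - g_0^2$. As in Step~1 above, $e_0$ is nonincreasing, and hence so is $f_0$. Furthermore, $\int_{B_p} f_0 = 0$. If $m(\theta) = |B_p|$, then
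\[
 \int \bigl( \theta(2-\theta) e_0 - 2\theta g_0^2 \bigr) \le 2 \int \theta f_0 \le 2 \int_{B_p} f_0 = 0 .
\]
By~\eqref{eq:weinberger} and scaling, every density satisfies
\begin{equation}
\label{eq:two}
 m(\theta)^{2/d} \bar\mu_1(\theta) \le 2 \Theta_{\mathrm{cl}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemma~\ref{lem:gap}, inequality~\eqref{eq:calibration} applies to $\theta_* \ind_{B_\rho}$. Letting $\rho \to R$ and using~\eqref{eq:tight}, we find that the minimum in~\eqref{eq:M} is attained at $g_*$, and $M = m(\theta_*)$. Moreover, by~\eqref{eq:calibration} with $g = g_*$, every density with $\bar\mu_1(\theta) \ge 1$ has mass at most $M$, with equality only if it is a translate of $\theta_*$. By scaling,
\begin{equation}
\label{eq:local}
 m(\theta)^{2/d} \bar\mu_1(\theta) \le M^{2/d}
\end{equation}
for every density $\theta$.

Theorem~\ref{thm:relax} and Lemmas~\ref{lem:lower} and~\ref{lem:gap} give $\liminf_{s \to 1} \Theta_s \ge m(\theta_* \ind_{B_\rho})^{2/d}$, and the right-hand side tends to $M^{2/d}$ as $\rho \to R$.

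Now let $s_n \to 1$, $|D_n| = M$ and $\mu_{s_n}(D_n) \to \mu \ge 1$, with $\ind_{D_n}$ centred. By Lemmas~\ref{lem:compact} and~\ref{lem:upper}, every subsequence of $\ind_{D_n}$ has a further subsequence which converges to a centred density $\theta$ with $m(\theta) = M$ and $\bar\mu_1(\theta) \ge \mu$. By the first paragraph, $\mu = 1$ and $\theta = \theta_*$. This proves that $\limsup_{s \to 1} \Theta_s \le M^{2/d}$, as well as the last assertion of the theorem.

The density $\ind_{B_p}$ has $\bar\mu_1 = 1$ and is not a translate of $\theta_*$. Hence $|B_p| < M$, that is, $\Theta_{\mathrm{cl}} < M^{2/d}$. The upper bound in~\eqref{eq:ratio} follows from~\eqref{eq:two} and Lemma~\ref{lem:gap}. Finally, $\bar\mu_1(t \ind_{B_1}) = (2-t) p^2$, and the remaining bound is~\eqref{eq:local} for this density with $t = 4/(d+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
We begin with the lower bounds. Let $\theta$ be regular, continuous almost everywhere, and equal to $1$ on $B_p$. If $B_p \subseteq D$, then $\lambda_s(D) \le (j/p)^{2s}$; this follows by taking the classical ground state of $B_p$ as a trial function and applying Jensen's inequality in Fourier space. Lemmas~\ref{lem:dust} and~\ref{lem:lower} thus give
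\[
 \liminf_{s \to 1} \alpha_s \ge \alpha_{\mathrm{cl}} \, \bar\mu_1(\theta) .
\]
The choice $\theta = \ind_{B_p}$ yields the lower bound $\alpha_{\mathrm{cl}}$ in every dimension.

If $d \ge 4$, then $p^2 < d+2 \le 2(d-1)$. Fix $\delta \in (0,1)$ with $(2-\delta)(d-1) > p^2$, and let
\[
 \theta = \ind_{B_p} + \delta \ind_{B_{p+\eps} \setminus B_p} ,
\]
where $\eps$ is so small that $(2-\delta)(d-1) > (p+\eps)^2$. Consider the form $\form_{1,\theta}(u) - \int \theta u^2$ on functions with zero spherical means. The contribution of $B_p$ is nonnegative. That of the shell is positive unless $u$ vanishes there. In the latter case $u \in H^1_0(B_p)$, and the contribution of $B_p$ is positive unless $u = 0$. Hence, all non-radial eigenvalues exceed $1$. As $\eps \to 0$, the first positive radial eigenvalue converges to the corresponding Neumann eigenvalue of $B_p$, which also exceeds $1$. Therefore, $\bar\mu_1(\theta) > 1$ for small $\eps$.

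We turn to the upper bounds. Let $s_n \to 1$, and let $D_n$ be centred sets of unit volume such that $\mu_{s_n}(D_n)/\lambda_{s_n}(D_n)$ tends to $\limsup_{s \to 1} \alpha_s$. Let $v_n$ be the first Dirichlet eigenfunctions, normalised in $L^2$. Since $|\hat v_n| \le 1$, the numbers $\lambda_{s_n}(D_n)$ are bounded away from zero. By Lemmas~\ref{lem:compact} and~\ref{lem:upper}, along a subsequence we have
\[
 \mu_{s_n}(D_n) \to \mu , \qquad \lambda_{s_n}(D_n) \to \lambda , \qquad \ind_{D_n} \rightharpoonup \theta ,
\]
where $\mu, \lambda \in (0,\infty)$ and $\bar\mu_1(\theta) \ge \mu$.

The functions $v_n$ are bounded in $H^{1/2}(\R^d)$. By the Sobolev inequality, $\int_{|x|>r} v_n^2 \le C |D_n \setminus B_r|^{1/d}$, which is uniformly small for large $r$. Thus a subsequence converges in $L^2(\R^d)$ to some $v$ of norm $1$. By Fatou's lemma in Fourier space, $\int |\nabla v|^2 \le \lambda$. Furthermore,
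\[
 \int (1-\theta) v^2 = \lim \int (1 - \ind_{D_n}) v_n^2 = 0 .
\]
The Faber--Krahn inequality gives $|\{\theta = 1\}| \ge |B_{j/\sqrt\lambda}|$. Dilating $\theta$ by the factor $p\sqrt\lambda/j$, we obtain a density, still denoted by $\theta$, such that
\[
 |\{\theta = 1\}| \ge |B_p| , \qquad \mu/\lambda \le \alpha_{\mathrm{cl}} \, \bar\mu_1(\theta) .
\]
By~\eqref{eq:two}, $\bar\mu_1(\theta) \le 2$. If $d \ge 4$, then Rayleigh's bound $j^2 > 2d \sqrt{d/2+1}$ (Section~15.51 in~\cite{watson}) gives $j^2 > 2(d+2) > 2p^2$, and so $2\alpha_{\mathrm{cl}} < 1$.

It remains to show that $\bar\mu_1(\theta) \le 1$ if $d \le 3$. We have $p = 1.841\ldots$ for $d = 2$ and $p = 2.081\ldots$ for $d = 3$. In both cases $p^2 > 2(d-1)$, and so $2e_0 \le g_0^2$ outside $B_p$. The function
\[
 \Phi = \max_{0 \le \sigma \le 1} (\sigma g_0^2 - \sigma^2 e_0)
\]
is radially nondecreasing, and $f_0 + \Phi = 0$ outside $B_p$. Translate $\theta$ so that~\eqref{eq:weinberger} holds for $g_0$, and choose $A \subseteq \{\theta = 1\}$ with $|A| = |B_p|$. With $\sigma = 1 - \theta$, we get
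\begin{align*}
 \int \bigl( \theta(2-\theta) e_0 - \theta g_0^2 \bigr) & = \int (f_0 + \sigma g_0^2 - \sigma^2 e_0) \\
 & \le \int_{B_p} (f_0 + \Phi) - \int_A \Phi \le \int_{B_p} f_0 = 0 .
\end{align*}
By~\eqref{eq:weinberger}, $\bar\mu_1(\theta) \le 1$.
\end{proof}

\end{document}
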